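\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\swapnumbers\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\ev}{ev}
\def\icat{\infty\text{-}\cat}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\fn{{\mathfrak n}}
\def\fg{{\mathfrak g}}
\def\fh{{\mathfrak h}}
\def\fl{{\mathfrak l}}

\begin{document}

\title[Topological complexity and the cofiber of the diagonal]{On topological complexity and the cofiber of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55M30; Secondary 55P62, 55R80, 17B56}

\begin{abstract}
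We show that the homotopy type of $(X\times X)/\Delta X$ gives no upper bound for the topological complexity of a simply connected space $X$. For every $n$ we construct a simply connected finite complex with $TC(X)=2n$ for which this quotient is homotopy equivalent to the corresponding quotient of a wedge of spheres, and so has LS-category $2$. There are also closed simply connected manifolds of arbitrarily large topological complexity for which the quotient has category $4$.

In the positive direction, we prove that for a closed smooth manifold $M$ with $TC^M(M)\ge 3$, Dranishnikov's category at infinity of $(M\times M)\setminus\Delta M$ is either $TC^M(M)$ or $TC^M(M)+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected finite CW complex and let $\Delta X$ denote the diagonal in $X^r$, $r\ge2$. The {\em $r$-th topological complexity} $TC_r(X)$ is the least $k$ for which $X^r$ is a union of $k+1$ open sets such that on each of them the $r$ projections to $X$ are homotopic to one another~\cite{Ru}. The number $TC(X)=TC_2(X)$ is Farber's measure of the discontinuity of motion planning in $X$~\cite{Fa}. Requiring the homotopies to be stationary on $\Delta X$ gives the {\em monoidal topological complexity} $TC^M(X)$ of Iwase and Sakai~\cite{IS}, which equals $TC(X)$ or $TC(X)+1$.

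The {\em Lusternik--Schnirelmann category} $\cat Y$ is the least $k$ for which $Y$ is a union of $k+1$ open sets contractible in $Y$. Dranishnikov~\cite{Dr1} introduced a version for locally compact spaces. The {\em category at infinity} $\icat Y$ is the least $k$ for which $Y$ is a union of $k+1$ closed sets, each of which can be moved off any given compactum by a compactly supported homotopy in $Y$. All our invariants are reduced, so they are smaller by one than those of~\cite{Dr1}.

An old problem in the subject is to express the topological complexity of $X$ as the category of a space built from $X$. Dranishnikov proved~\cite[Theorem 4.5]{Dr1} that
\begin{equation}\label{ineq}
\cat\big((X\times X)/\Delta X\big)\le TC^M(X)\le\icat\big((X\times X)\setminus\Delta X\big).
\end{equation}
He asked whether the category at infinity of a complex with tame ends equals the category of its one-point compactification~\cite[Question 4.3]{Dr1}. For closed manifolds this would turn both inequalities into equalities. In this paper we determine how far each of them can be from an equality.

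Garc\'ia-Calcines and Vandembroucq~\cite{GV} proved that $\cat((X\times X)/\Delta X)=TC(X)$ for spheres, $H$-spaces, real projective spaces and simply connected symplectic manifolds. The same equality holds for many two-cell complexes~\cite{GGV}; see~\cite{GJ} for further cases and a recent discussion. It can fail in the presence of a fundamental group. For non-orientable surfaces of genus at least two the two sides are $3$ and $4$~\cite{Dr2,CV}, and for an acyclic $X$ the quotient is contractible. We know of no earlier simply connected space for which they differ.

Our main result (Theorem~\ref{main}) shows that for simply connected spaces the category of the quotient cannot be replaced by any other homotopy invariant of it. For all $n,r\ge2$ we construct a simply connected finite complex $X$ and a wedge of spheres $W$ with
$$
X^r/\Delta X\simeq W^r/\Delta W,\qquad TC_r(X)=rn,\qquad TC_r(W)=r.
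$$
For $r=2$ the quotient has category $2$, the least value possible for a simply connected finite complex other than a point or a sphere. Theorem~\ref{manifold} gives closed simply connected manifolds $M$ with $\cat((M\times M)/\Delta M)=4$ and $TC(M)$ arbitrarily large.

The second inequality in (\ref{ineq}) behaves quite differently. For a closed smooth manifold $M$ of dimension at least two we prove (Theorem~\ref{infinity}) that
$$
TC^M(M)\le\icat\big((M\times M)\setminus\Delta M\big)\le\max\{TC^M(M),3\}+1.
$$
So the proposed reduction of the topological complexity to a category does work, up to one, provided the diagonal is removed rather than collapsed.

The construction of $X$ has two parts. Whitehead products of $X$ die in $X^r/\Delta X$. In Section 2 we deduce that the quotient does not notice an attaching map which is of sufficiently high order in such products. In Section 3 we find attaching maps of this kind that nevertheless raise the category at every step. They come from a Kac--Moody algebra of rank two, whose positive part has homology in every degree, in weights that grow geometrically.

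\section{Attaching maps and the cofiber of the diagonal}

Spaces have a base point $*$. We fix integers $r\ge2$ and $m\ge1$ and write $C(X)=X^r/\Delta X$. For a finite complex this is homotopy equivalent to the mapping cone of the diagonal map. The {\em $i$-th axis} $X\to C(X)$ is the map $x\mapsto[*,\dots,x,\dots,*]$ with $x$ in the $i$-th place.

\begin{lem}\label{whitehead}
Every axis sends every Whitehead product $[a,b]$ of classes $a,b\in\pi_{\ge2}(X)$ to zero.
\end{lem}
\begin{proof}
Let $a_i,b_i\in\pi_*C(X)$ be the images of $a,b$ under the $i$-th axis. Since the diagonal is collapsed, $a_1+\dots+a_r=0$. For $j\ne i$ the product $[a_j,b_i]$ vanishes already in $X^r$. Hence $[a_i,b_i]=-\sum_{j\ne i}[a_j,b_i]=0$.
\end{proof}

Let $(B,A)$ be a finite CW pair with $B$ simply connected, $A$ connected and $*\in A$. For a nonempty set $I\subset\{0,\dots,m\}$ let
$$B_I=B\cup\bigcup_{i\in I}C_iA$$
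be obtained by attaching to $B$ one unreduced cone on $A$ for each $i\in I$. Let $\sigma$ be the simplex with vertices $0,\dots,m$ and let $\sigma_I$ be its faces. Put
$$
T(B,A)=\{\gamma:\sigma\to B_{\{0,\dots,m\}}\mid \gamma(\sigma_I)\subset B_I\text{ for all }I\}.
$$
We regard $B$ as the subspace of constant maps in $T(B,A)$. Evaluation at the vertex $0$ is a map $\ev:T(B,A)\to B\cup CA$ which is the identity on $B$.

This is a relative form of Goodwillie's construction $T_m$~\cite{Go}, whose connection with LS-cocategory is studied in~\cite{El}. The next lemma is a variant of G.~Whitehead's theorem that the category of the source bounds the nilpotency of a mapping space~\cite{Wh}.

\begin{lem}\label{extend}
Let $U$ be a connected finite complex with $\cat U\le m$. Let $f:B\times U\to Z$ and $g:B\cup CA\to Z$ be maps with $g(b)=f(b,*)$ for $b\in B$. Then $f$ extends to a map $F:T(B,A)\times U\to Z$ such that $F(-,*)$ is homotopic to $g\circ\ev$ relative to $B$.
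\end{lem}
\begin{proof}
Choose an open cover $U_0,\dots,U_m$ of $U$ and contractions $H_i:U_i\times[0,1]\to U$ to $*$. We may assume that $*\notin U_i$ for $i>0$ and that $H_0(*,t)=*$ for all $t$~\cite[Chapter 1]{CLOT}. Let $\phi=(\phi_0,\dots,\phi_m):U\to\sigma$ be a partition of unity with $\operatorname{supp}\phi_i\subset U_i$. Extend $f$ over $C_iA\times\operatorname{supp}\phi_i$ by
$$
f([a,t],u)=\begin{cases}f(a,H_i(u,2t))& \text{if } t\le1/2,\\ g([a,2t-1])&\text{if } t\ge1/2.\end{cases}
$$
Different cones meet only in $A$, so these extensions are compatible. If $\gamma(\phi(u))\in C_iA\setminus A$, then $\phi_i(u)>0$. Therefore
$$F(\gamma,u)=f(\gamma(\phi(u)),u)$$
is defined and continuous. Finally, $\phi(*)$ is the vertex $0$, so $F(-,*)$ differs from $g\circ\ev$ only by a reparametrization of the cone.
\end{proof}

Let $Q(B,A)$ be the space $C(B)$ with $r$ cones attached, one along the restriction of each axis to $A$. It is simply connected, and the $i$-th axis extends to a map $g_i:B\cup CA\to Q(B,A)$.

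Let $\alpha:S^{d-1}\to B$, $d\ge3$, be a based map, and suppose that it extends to a map $h:D^d\to T(B,A)$. Put $Y=B\cup_\alpha D^d$ and
$$R=Q(B,A)\cup_{C(B)}(Y^r/\Delta B).$$
Write $S^d=D_+\cup D_-$, with the base point on the equator. We define maps $e_1,\dots,e_r,\delta:S^d\to R$ as follows. On $D_+$ the map $e_i$ is the characteristic map of the new cell on the $i$-th axis, and on $D_-$ it is $g_i\circ\ev\circ h$. The map $\delta$ is the composite
$$S^d\to S^d/D_-=\Delta Y/\Delta B\subset R.$$

\begin{defin}
The map $\alpha$ is {\em invisible} for the pair $(B,A)$ if it has an extension $h$ for which $\delta=e_1+\dots+e_r$ in $\pi_d(R)$.
\end{defin}

\begin{lem}\label{multiple}
Suppose that $\pi_d(Q(B,A))$ is finite and that $\pi_j(B_I)$ is finite for all $I$ and all $j$ with $d-1\le j\le d-1+m$. Then every element of $\pi_{d-1}(B)$ has a nonzero multiple that is represented by an invisible map.
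\end{lem}
\begin{proof}
Restriction to the skeleta of $\sigma$ presents $T(B,A)$ as the top of a finite tower of fibrations. The fiber at the $s$-th stage is $\prod_{|I|=s+1}\Omega^sB_I$, where $0\le s\le m$. Hence $\pi_{d-1}T(B,A)$ is finite. After replacing $\alpha$ by a multiple, we may assume that an extension $h$ exists.

Write $Q=Q(B,A)$. Since $B$ is simply connected, $H_j(R,Q)=H_j(Y^r,B^r)$ is $\Z^r$ for $j=d$ and is zero for all other $j\le d+1$. The maps $e_i$ represent a basis of this $\Z^r$, and $\delta$ represents the sum of the basis elements. By the Whitehead theorem the map $Q\vee\bigvee_{i=1}^rS^d\to R$ defined by the $e_i$ induces an isomorphism
$$\pi_d(Q)\oplus\Z^r\cong\pi_d(R).$$
Thus $\theta=\delta-\sum e_i$ lies in the subgroup $\pi_d(Q)$.

Let $\lambda$ be the order of $\pi_d(Q)$, and let $\mu$ be a based self-map of $(D^d,S^{d-1})$ of degree $\lambda$. Let $R'$, $e_i'$, $\delta'$, $\theta'$ be the objects defined by $\alpha\mu$ and $h\mu$. The map $\mu$ induces a map $R'\to R$ which is the identity on $Q$ and takes $e_i'$ to $\lambda e_i$ and $\delta'$ to $\lambda\delta$. Hence $\theta'=\lambda\theta=0$ in $\pi_d(Q)$, and $\alpha\mu$ is invisible.
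\end{proof}

\begin{thm}\label{invisible}
Let $\alpha:S^{d-1}\to B$ be invisible for $(B,A)$. Let $\psi:B\to X$ be a based cellular map to a connected finite complex with $(r-1)(\cat X+1)\le m$. Suppose that the composite of $\psi|_A$ with each axis $X\to C(X)$ is null-homotopic. Then
$$C(X\cup_{\psi\alpha}D^d)\simeq C(X\vee S^d).$$
\end{thm}
\begin{proof}
Put $Y_1=X\cup_{\psi\alpha}D^d$ and $Y_0=X\vee S^d$. Both have category at most $\cat X+1$. For $0\le i\le r$ let
$$P_i=(Y_0^{\,i}\times Y_1^{\,r-i})/\Delta X.$$
The null-homotopies extend the map $C(B)\to C(X)$ to $Q(B,A)$, and so they give a map $R\to P_0$. We keep the notation $g_i,e_i,\delta$ for the composites with these maps. Then $\delta=\sum e_j$ in $\pi_d(P_0)$. The image of $e_j$ lies in $(X^{j-1}\times Y_1\times X^{r-j})/\Delta X$, so $e_j$ can be regarded as a map to $P_i$ whenever $j>i$. For $j\le i$ let $s_j:S^d\to P_i$ be the inclusion of the sphere $S^d\subset Y_0$ on the $j$-th axis.

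Fix $i\ge1$ and put
$$U=Y_0^{\,i-1}\times Y_1^{\,r-i},\qquad Z=(Y_0^{\,i-1}\times X\times Y_1^{\,r-i})/\Delta X.$$
The product inequality gives $\cat U\le m$. Let $f:B\times U\to Z$ insert $\psi(b)$ in the $i$-th place. Lemma~\ref{extend}, with $g=g_i$, provides an extension $F$ of $f$. Consider
$$G=F\circ(h\times1_U):D_-\times U\to Z.$$
The space $P_{i-1}$ is obtained from $Z$ by attaching $D_+\times U$ along $f\circ(\alpha\times1_U)$, which is the restriction of $G$ to $S^{d-1}\times U$. Equivalently, it is obtained by attaching $S^d\times U$ along $G$. The space $P_i$ is obtained from $Z$ by attaching $S^d\times U$ along the restriction of $G$ to $*\times U$.

Since $D_-$ is contractible, the natural map $\Phi_i:P_i\to P_{i-1}$ is a homotopy equivalence. It is the identity on $Z$, so it fixes $s_j$ for $j<i$ and $e_j$ for $j>i$. The last assertion of Lemma~\ref{extend} gives $\Phi_is_i\simeq e_i$.

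Thus the homotopy equivalence $\Phi_1\cdots\Phi_r:P_r\to P_0$ takes $s_j$ to $e_j$ for every $j$. It therefore takes $\sum s_j$ to $\delta$. The class $\sum s_j$ is represented by the diagonal of $S^d$, so its mapping cone is homotopy equivalent to $C(Y_0)$. The mapping cone of $\delta$ is homotopy equivalent to $C(Y_1)$.
\end{proof}

\section{Topological complexity and the category of the cofiber}

We recall some rational homotopy theory~\cite{FHT}. Let $\fl$ be a graded Lie algebra over $\Q$ of finite type, concentrated in positive even degrees. Its Chevalley--Eilenberg cochain algebra is the minimal Sullivan model of a simply connected rational space $K(\fl)$, which is functorial in $\fl$. We have $\pi_{i+1}K(\fl)=\fl_i$, and the Whitehead product is the bracket up to sign. A class of internal degree $i$ in $H^k(\fl)$ is a class in $H^{i+k}(K(\fl);\Q)$ represented by a cocycle of word length $k$.

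We use Toomer's bound~\cite[\S29]{FHT}: if such a class has a nonzero pullback to a simply connected finite complex $Y$, then $\cat Y\ge k$.

For $p\ge2$ consider the Kac--Moody algebra over $\Q$ with Cartan matrix $\left(\begin{smallmatrix}2&-p\\-p&2\end{smallmatrix}\right)$. Let $\fn$ be the subalgebra spanned by its positive root spaces. It is graded by the height of the roots, and the part of height one is spanned by the Chevalley generators $x$ and $y$.

\begin{prop}\label{GL}
For every $k\ge1$ the group $H_k(\fn;\Q)$ is two-dimensional and is concentrated in height $w_k$, where
$$w_0=0,\qquad w_1=1,\qquad w_{k+1}=pw_k-w_{k-1}+2.$$
In particular, $w_{k+1}\ge(p-1)w_k$.
\end{prop}
\begin{proof}
We apply the theorem of Garland and Lepowsky~\cite{GL} (see also~\cite[\S3.2]{Ku}). For a symmetrizable Kac--Moody algebra it says that $H_k(\fn)$ is a direct sum of one-dimensional spaces of weights $\rho-v\rho$, where $v$ runs over the elements of length $k$ in the Weyl group. Here $\rho$ takes the value $1$ on the simple coroots.

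In our case the Weyl group is infinite dihedral and has two elements of each length $k\ge1$. Suppose that $\rho-v\rho=t\alpha_i+t'\alpha_j$, where $\alpha_i,\alpha_j$ are the simple roots, and let $s_i$ be the reflection in $\alpha_i$. Then
$$\rho-s_iv\rho=(pt'-t+1)\alpha_i+t'\alpha_j.$$
So for an element of length $k$ the two coefficients are $t_k$ and $t_{k-1}$, where $t_{-1}=t_0=0$ and $t_{k+1}=pt_k-t_{k-1}+1$. The height $w_k=t_k+t_{k-1}$ satisfies the stated recursion.
\end{proof}

We now fix $n\ge2$ and put
$$m=(r-1)(n+1),\qquad p=r(n+m)+2.$$
Then $w_k>r(n+m)w_{k-1}$ for $k\ge2$. Choose a multiple $c$ of $4$ with $c>rnw_n$, and note that $c>n+m$. We place the part of $\fn$ of height $w$ in degree $cw$. The reduced rational homology of $K(\fn)$ then consists of one copy of $\Q^2$ in each of the degrees
$$d_k=cw_k+k,\qquad k\ge1.$$

\begin{lem}\label{gap}
Let $2\le k\le n$. Let $E$ be a simply connected finite complex whose reduced rational homology is concentrated in degrees of the form
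\begin{equation}\label{degrees}
cw+\ell+1,\qquad 1\le w\le rw_{k-1},\quad 1\le\ell\le rn.
\end{equation}
Then $\pi_j(E)$ is finite for $d_k-1\le j\le d_k+m$.
\end{lem}
\begin{proof}
Write $j-1=cw_k+s$, so that $0\le s\le n+m$. Suppose that $\pi_j(E)\otimes\Q\ne0$. The minimal Quillen model of $E$ is a free Lie algebra on the desuspension of $\tilde H_*(E;\Q)$. Hence
$$cw_k+s=\sum_{i=1}^t\big(cw^{(i)}+\ell^{(i)}\big)$$
for some pairs $(w^{(i)},\ell^{(i)})$ as in (\ref{degrees}). Since $s<c$, we have $t\le w_k$, and so $\sum\ell^{(i)}\le rnw_k<c$. It follows that $\sum\ell^{(i)}=s$ and $\sum w^{(i)}=w_k$. The first equality gives $t\le n+m$. The second then gives $w_k\le r(n+m)w_{k-1}$, a contradiction.
\end{proof}

\begin{prop}\label{tower}
There are finite complexes
$$A=S^{d_1}\vee S^{d_1}=B_1\subset B_2\subset\dots\subset B_n$$
and a map $B_n\to K(\fn)$ with the following properties.

(1) For $k\ge2$ the complex $B_k$ is obtained from $B_{k-1}$ by attaching two cells of dimension $d_k$ along maps that are invisible for $(B_{k-1},A)$.

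(2) The map represents $x$ and $y$ on the two spheres of $A$, and it induces an isomorphism in rational homology in degrees $\le d_n$.
\end{prop}
\begin{proof}
We start with the map $A\to K(\fn)$ given by $x$ and $y$. Suppose that $B=B_{k-1}$ has been constructed, together with a map to $K(\fn)$ which is an isomorphism in rational homology in degrees $\le d_{k-1}$.

We check that the spaces $B_I$ and $Q(B,A)$ satisfy the hypothesis of Lemma~\ref{gap}. The space $B_I$ is homotopy equivalent to the wedge of $B/A$ and $|I|-1$ copies of $\Sigma A$. Its homology lies in the degrees $cw_i+i$, $2\le i<k$, and $c+2$. These are of the form (\ref{degrees}).

Up to homotopy, $Q(B,A)$ is obtained from $B^r$ by collapsing the $r$ copies of $A$ on the axes and then attaching a cone on $B$. The positive-dimensional cells that remain after the collapse have dimensions
$$c(w_{i_1}+\dots+w_{i_r})+(i_1+\dots+i_r),\qquad 0\le i_j<k,\quad i_1+\dots+i_r\ge2.$$
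The cone contributes homology only in the degrees $cw_i+i+1$, $1\le i<k$. All these degrees are again of the form (\ref{degrees}). So Lemma~\ref{multiple} applies to $(B,A)$ with $d=d_k$.

The group $H_j(K(\fn),B;\Q)$ is zero for $j<d_k$ and is $\Q^2$ for $j=d_k$. By the rational relative Hurewicz theorem, some two elements of $\pi_{d_k}(K(\fn),B)$ map to a basis of it. We replace them by nonzero multiples whose boundaries are represented by invisible maps. Attaching cells along these maps gives $B_k$, and the two relative classes extend the map to $K(\fn)$ over $B_k$.
\end{proof}

Next we turn the two spheres of $A$ into Whitehead products. Let $V$ be the wedge of three spheres of dimension $c/2+1$, with inclusions $a,b,b'$. The products $[a,b]$ and $[a,b']$ define a map $A\to V$. We put
$$X_n=V\cup_AB_n.$$
This complex is obtained from $V$ by attaching two cells in each of the dimensions $d_2,\dots,d_n$.

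\begin{prop}\label{category}
For every $s\ge1$ we have $\cat(X_n^s)=sn$.
\end{prop}
\begin{proof}
The cell structure gives $\cat X_n\le n$, and hence $\cat(X_n^s)\le sn$.

Let $\fh$ be the free product of $\fn$ with the free Lie algebra on two generators $b,b'$ of degree $c/2$. It has a derivation of degree $c/2$ that vanishes on $\fn$ and takes $b$ to $x$ and $b'$ to $y$. Let $\fg=\fh\rtimes\Q a$ be the corresponding semidirect product, so that $[a,b]=x$ and $[a,b']=y$.

Since $n\ge2$, we have $H_n(\fh)=H_n(\fn)$. This group is concentrated in a single internal degree, so $a$ acts on it by zero. The Wang exact sequence
$$H_n(\fh)\stackrel{a}\longrightarrow H_n(\fh)\longrightarrow H_n(\fg)$$
shows that $H_n(\fn)\to H_n(\fg)$ is injective. Choose a homogeneous class $u\in H^n(\fg)$ with nonzero restriction to $\fn$.

The map $B_n\to K(\fn)\to K(\fg)$ and the map $V\to K(\fg)$ given by $\pm a,b,b'$ are homotopic on $A$ for a suitable choice of the sign. So they define a map $X_n\to K(\fg)$. The pullback of $u$ is nonzero on $B_n$ by Proposition~\ref{tower}(2), and therefore it is nonzero on $X_n$. The cross product of $s$ copies of $u$ has word length $sn$, and its pullback to $X_n^s$ is nonzero. Toomer's bound gives $\cat(X_n^s)\ge sn$.
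\end{proof}

\begin{thm}\label{main}
For all $n,r\ge2$ there are a simply connected finite complex $X$ and a finite wedge of spheres $W$ such that
$$X^r/\Delta X\simeq W^r/\Delta W$$
and
$$\cat X=n,\qquad TC_r(X)=rn,\qquad TC_r(W)=\cat(X^r/\Delta X)=r.$$
\end{thm}
\begin{proof}
Let $X=X'\vee X''$, where $X'$ and $X''$ are copies of $X_n$. Then $\cat X=n$ and $TC_r(X)\le\cat(X^r)\le rn$.

For the opposite inequality we follow~\cite[Theorem 3.6]{Dr1}. Consider the subspace $X'\times X''\times(X')^{r-2}$ of $X^r$. Let $O$ be an open subset of it on which all the projections to $X$ are homotopic. After composition with the retraction $X\to X'$ the second projection is constant, so all the projections of $O$ to the factors $X'$ are null-homotopic. Similarly, the projection to $X''$ is null-homotopic. Thus $O$ is contractible in the subspace, and $TC_r(X)\ge\cat(X_n^r)=rn$.

List the $N=4(n-1)$ cells of $X$ outside $V\vee V$ in order of nondecreasing dimension. Let $L_j$ be the union of $V\vee V$ and the first $j$ of them. Let $S_j$ be the wedge of $N-j$ spheres whose dimensions are those of the remaining cells. Then $L_N\vee S_N=X$, and $W=L_0\vee S_0$ is a wedge of spheres.

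The space $L_j\vee S_j$ is obtained from $L_{j-1}\vee S_j$ by attaching one cell, of dimension $d_k$ say. Its attaching map is $\psi\alpha$, where $\alpha$ is invisible for $(B_{k-1},A)$ and $\psi:B_{k-1}\to L_{j-1}\vee S_j$ is the natural map. The restriction $\psi|_A$ is a pair of Whitehead products, so by Lemma~\ref{whitehead} it becomes null-homotopic on every axis. Also $\cat(L_{j-1}\vee S_j)\le n$. Theorem~\ref{invisible} gives
$$C(L_j\vee S_j)\simeq C(L_{j-1}\vee S_j\vee S^{d_k})=C(L_{j-1}\vee S_{j-1}).$$
Hence $C(X)\simeq C(W)$.

It remains to compute the invariants of $W$. Filter $W^r$ by the number of coordinates different from $*$. The first stage is a wedge of spheres, and each of the other $r-1$ stages is obtained by attaching a cone. The diagonal map is homotopic to a map into the first stage, so the cone on it can be attached together with the second stage. Hence $\cat C(W)\le r$. Also $TC_r(W)\le\cat(W^r)\le r$.

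Let $\xi,\eta\in H^*(W;\Q)$ be the classes of two different spheres, and let $\xi_i,\eta_i$ be their pullbacks under the $i$-th projection. The product
$$(\eta_1-\eta_2)(\xi_2-\xi_1)\cdots(\xi_r-\xi_1)$$
contains $\eta_1\xi_2\cdots\xi_r$ with coefficient $1$, so it is nonzero. Its $r$ factors vanish on the diagonal and therefore come from $C(W)$. This gives $TC_r(W)\ge r$ and $\cat C(W)\ge r$.
\end{proof}

\begin{cor}
For every $n\ge2$ there is a simply connected finite complex $X$ with
$$\cat\big((X\times X)/\Delta X\big)=2,\qquad TC^M(X)\ge TC(X)=2n.$$
In every multiplicative cohomology theory, the product of any three classes on $X\times X$ that vanish on the diagonal is zero.
\end{cor}

\begin{remark}
The number $2$ cannot be lowered. For a cohomology class $\xi$ write $\bar\xi=\xi\otimes1-1\otimes\xi$. If $\xi$ and $\eta$ are linearly independent homogeneous classes of positive degree over a field, then $\bar\xi\bar\eta\ne0$. So a simply connected finite complex with $\cat((X\times X)/\Delta X)\le1$ has reduced homology of dimension at most one over every field. It is then homotopy equivalent to a point or a sphere.
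\end{remark}

\section{Schwarz genus and closed manifolds}

From now on $r=2$. We use the following theorem on covers, which goes back to Kolmogorov and Ostrand (see~\cite[Theorem 3.3]{Dr1}).

\begin{thm}\label{KO}
Let $U_0,\dots,U_k$ be an open cover of a normal space and let $j\ge0$. There are open sets $U_{k+1},\dots,U_{k+j}$, each a disjoint union of open subsets of $U_0,\dots,U_k$, such that every point belongs to at least $j+1$ of the sets $U_0,\dots,U_{k+j}$.
\end{thm}

The next proposition is a relative version of a kind of estimate for the Schwarz genus that is familiar from~\cite{Dr3,OS,FGLO}.

\begin{prop}\label{join}
Let $f:E\to E'$ be a fiberwise map of Hurewicz fibrations over a finite polyhedron $N$. Suppose that $f$ is $(a-1)$-connected on the fibers, where $a\ge1$. Let $U_0,\dots,U_k$ be an open cover of $N$ with sections $s_i:U_i\to E'$. If
$$(j+1)a+k\ge\dim N+1,$$
then the fiberwise join of $k+j+1$ copies of $E$ has a section.

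Suppose in addition that $s$ is a section of $E$ over a subpolyhedron $N_0$, and that each $s_i$ is fiberwise homotopic to $fs$ over $U_i\cap N_0$. Then the section of the join can be chosen to equal $(s+\dots+s)/(k+j+1)$ over $N_0$.
\end{prop}
\begin{proof}
Enlarge the cover by Theorem~\ref{KO}. The new sets inherit sections $s_i$ and, in the second case, the homotopies. Let $\Psi_i$ be the space of pairs $(e,\gamma)$, where $e\in E$ lies over a point $z\in U_i$ and $\gamma$ is a path in the fiber $E'_z$ from $f(e)$ to $s_i(z)$. Then $\Psi_i\to U_i$ is a fibration with $(a-2)$-connected fibers, and it maps fiberwise to $E$. The homotopies lift $s$ to a section of $\Psi_i$ over $U_i\cap N_0$.

Triangulate $(N,N_0)$ so finely that for every simplex $\tau$ the set $I(\tau)=\{i\mid\tau\subset U_i\}$ has at least $j+1$ elements. Let $\Theta_\tau\to\tau$ be the fiberwise join of $k+j+1$ fibrations, the $i$-th of which is $\Psi_i|_\tau$ if $i\in I(\tau)$ and $E|_\tau$ otherwise. In each fiber at least $j+1$ factors are $(a-2)$-connected, and all factors are nonempty. So the fiber is $((j+1)a+k-2)$-connected, and hence $(\dim N-1)$-connected.

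If $\tau'$ is a face of $\tau$, then $I(\tau')\supset I(\tau)$. The maps $\Psi_i\to E$ therefore induce maps $\Theta_{\tau'}\to\Theta_\tau|_{\tau'}$, and these are compatible with composition.

We construct compatible sections of all the $\Theta_\tau$. For $\tau\subset N_0$ we take the combination with equal weights of $s$ and its lifts. For the other simplices we use induction on the dimension. The sections over the proper faces of $\tau$ define a section of $\Theta_\tau$ over $\partial\tau$, which extends over $\tau$ by the connectivity of the fiber. The images of these sections in the join of $k+j+1$ copies of $E$ fit together to give the required section.
\end{proof}

\begin{thm}\label{manifold}
For every $n\ge2$ there is a closed simply connected smooth manifold $M$ with
$$\cat\big((M\times M)/\Delta M\big)=4\qquad\text{and}\qquad TC(M)\ge2n.$$
\end{thm}
\begin{proof}
Let $X$ be the complex of Theorem~\ref{main} for $r=2$, and let $D\ge3\dim X$ be even. Embed in $\R^D$ a polyhedron of the same dimension and homotopy type as $X$, and let $N$ be a smooth regular neighborhood of it. Let $M$ be the double of $N$. It is simply connected and retracts onto $N$. Hence $TC(M)\ge TC(N)=2n$ by~\cite[Proposition 3.2]{Dr1}.

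Put $a=D-\dim X$. For $i<a$ we have $H_i(M,N)\cong H^{D-i}(N)=0$. So the retraction is an isomorphism in homology in degrees less than $a$ and is onto in all degrees. The group $\tilde H_*(C(M))$ is the cokernel of the split injection $H_*(M)\to H_*(M\times M)$, and likewise for $N$. Therefore the induced retraction $\rho:C(M)\to C(N)$ has the same two properties. Since both spaces are simply connected, $\rho$ is $a$-connected.

We replace $C(M)$ by a homotopy equivalent polyhedron of dimension $2D$. Let $E$ be its based path fibration, and let $E'$ be the pullback under $\rho$ of the based path fibration of $C(N)$. The map $E\to E'$ is $(a-1)$-connected on the fibers. Since $\cat C(N)=2$, three open sets with sections of $E'$ cover $C(M)$. We have $3a+2\ge2D+1$, so Proposition~\ref{join} applies with $k=j=2$. The join of five copies of $E$ thus has a section, which means that $\cat C(M)\le4$.

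For the lower bound let $\xi,\eta\in H^{c/2+1}(M;\Q)$ be the pullbacks of the classes of two spheres of $V$. Then $\xi\eta=0$, because $H^{c+2}(X;\Q)=0$. By Poincar\'e duality there are classes $\xi',\eta'$ with $\xi\xi'=\eta\eta'=\omega$ and $\xi\eta'=\eta\xi'=0$, where $\omega$ generates $H^D(M;\Q)$. We have
$$\bar\xi\,\bar\xi'=\omega\otimes1+1\otimes\omega-\xi\otimes\xi'\pm\xi'\otimes\xi,$$
and similarly for $\eta$. Since $D$ is even, the product of the two expressions is $2\omega\otimes\omega\ne0$. So $C(M)$ has cup-length at least $4$.
\end{proof}

\section{On the category at infinity}

A deformation of a set $O\subset P$ into a subspace $L\subset P$ is called {\em strict} if it is stationary on $O\cap L$.

\begin{prop}\label{complement}
Let $L$ be a nonempty closed smooth submanifold of codimension $q\ge2$ in a closed connected smooth manifold $P$. Suppose that $P$ is covered by $k+1$ open sets, each of which has a strict deformation in $P$ into $L$. If
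$$(j+1)(q-1)+k\ge\dim P+1,$$
then $\icat(P\setminus L)\le k+j$.
\end{prop}
\begin{proof}
Let $T$ be a closed tubular neighborhood of $L$, and let $N$ be the closure of $P\setminus T$. Then $P\setminus L=N\cup(\partial N\times[0,\infty))$. Let $E$ be the space of paths in $N$ that end in $\partial N$. Let $E'\supset E$ be the space of paths in $P$ that start in $N$ and end in $T$. Both are fibered over $N$ by the starting point. The constant paths form a section $s$ of $E$ over $\partial N$.

For $z\in N$ the fiber $E_z$ is homotopy equivalent to the space of paths in $P\setminus L$ from $z$ to $T\setminus L$. By general position, a family of paths with at most $q-2$ parameters can be pushed off $L$, without changing it on a subcomplex of parameters for which it already misses $L$. Hence the inclusion $E_z\to E'_z$ is $(q-2)$-connected.

Let $O_0,\dots,O_k$ be the given cover. Choose a homotopy $\kappa_t:P\to P$ with $\kappa_0=1_P$, $\kappa_t(T)\subset T$ and $\kappa_1(T)=L$. Put $U_i=N\cap\kappa_1^{-1}(O_i)$. For $z\in U_i$ let $s_i(z)$ be the path $\kappa_t(z)$ followed by the path of $\kappa_1(z)$ under the deformation of $O_i$. This is a section of $E'$ over $U_i$. For $z\in\partial N$ the path $s_i(z)$ lies in $T$, because the deformation is strict. Shrinking such paths to their starting points gives a fiberwise homotopy from $s_i$ to $s$ over $U_i\cap\partial N$.

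Apply Proposition~\ref{join} with $a=q-1$ and $N_0=\partial N$. Let $t_0,\dots,t_{k+j}:N\to[0,1]$ be the join coordinates of the resulting section. The closed sets
$$N_i=\{z\in N\mid t_i(z)\ge1/(k+j+1)\}$$
cover $N$ and contain $\partial N$. Each of them carries a section of $E$ that equals $s$ on $\partial N$. In other words, $N_i$ has a strict deformation in $N$ into $\partial N$.

The closed sets $N_i\cup(\partial N\times[0,\infty))$ cover $P\setminus L$. To move one of them off a given compactum, first deform $N_i$ into $\partial N$, keeping the collar fixed. Then push $\partial N\times[0,t]$ to $\partial N\times\{t\}$ for a sufficiently large $t$. This homotopy has compact support.
\end{proof}

\begin{thm}\label{infinity}
For every closed connected smooth manifold $M$ of dimension at least two,
$$TC^M(M)\le\icat\big((M\times M)\setminus\Delta M\big)\le\max\{TC^M(M),3\}+1.$$
The first inequality is an equality if $TC^M(M)\ge\dim M+2$.
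\end{thm}
\begin{proof}
The first inequality is part of (\ref{ineq}). By~\cite[Proposition 3.1]{Dr1}, for every $k\ge TC^M(M)$ there is a cover of $M\times M$ by $k+1$ open sets with strict deformations into $\Delta M$. Apply Proposition~\ref{complement} with $P=M\times M$, $L=\Delta M$ and $q=\dim M$. Its hypothesis becomes
$$(j+1)(q-1)+k\ge2q+1.$$
This holds for $j=1$ when $k\ge3$, and for $j=0$ when $k\ge q+2$.
\end{proof}

We return to Question 4.3 of~\cite{Dr1}. Write $Y^+$ for the one-point compactification of $Y$.

\begin{cor}
(1) For every $n$ there is a simply connected open manifold $Y$ with one tame simply connected end such that $\cat Y^+=4$ and $\icat Y\ge n$.

(2) If $Y$ is the complement of a point in a closed connected smooth manifold of category at least $2$, then $\icat Y=\cat Y^+$.
\end{cor}
\begin{proof}
For (1) take $Y=(M\times M)\setminus\Delta M$ with $M$ as in Theorem~\ref{manifold}, and use (\ref{ineq}). For (2) apply Proposition~\ref{complement} with $P=Y^+$, $L$ a point, $k=\cat P$ and $j=0$. This gives $\icat Y\le\cat Y^+$. The opposite inequality is~\cite[Remark 4.2]{Dr1}.
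\end{proof}

We do not know whether the extra unit in Theorem~\ref{infinity} is ever needed.

\begin{question}
Is $\icat((M\times M)\setminus\Delta M)=TC^M(M)$ for every closed smooth manifold $M$?
\end{question}

\end{document}
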